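\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\begin{document}

\title{The Exact Low Temperature Decay Rate of the Density Matrix\\
in Periodic and Aperiodic Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential decay rate $\gamma$ of the finite temperature density matrix
is determined for independent electrons in any dimension, with no assumption
of periodicity or of a particular band structure. Matching upper and lower
bounds give $\gamma\simeq\pi k_BT/\hbar v$, where $v$ is the largest velocity
carried by states at the Fermi level. For crystals this law holds as
$T\to0$, whatever the shape of the Fermi surface. For aperiodic systems it
holds outside a set of temperatures of finite logarithmic measure, and an
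example shows that such exceptional temperatures can occur.
\end{abstract}

\maketitle

\noindent PACS: 71.15.-m \hspace{1cm} 71.20.-b \hspace{1cm} 71.23.-k
\bigskip

The range of the density matrix measures how nearsighted a system of
electrons is~\cite{kohn}, and it sets the cost of O(N) electronic structure
methods~\cite{review}. In a metal this range is made finite by the electronic
temperature $T$. A decay rate proportional to $\sqrt T$ was proposed at
first~\cite{baer}. Goedecker~\cite{goedecker}, working with a free electron
band and an approximate Fermi distribution, found instead the rate
$c\,k_BT/k_F$ with $c=1+\sqrt2$. He left complicated Fermi surfaces open.
Ismail-Beigi and Arias~\cite{arias} obtained the free electron value $c=\pi$
and argued that in a general crystal the rate is of the order of $k_BT$ divided
by a typical Fermi velocity. A similar thermal damping is known from
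stationary phase treatments of interlayer exchange coupling~\cite{bruno}.
Rigorous results which do not need periodicity have come from polynomial
approximation~\cite{benzi}, from Combes-Thomas estimates~\cite{ct,chen}, and
from the work of Hastings~\cite{hastings}. He showed that the correlation
length of lattice fermions, interacting or not, is at low temperature at most
$\hbar v_{LR}/\pi k_BT$, and he remarked that the coefficient might not be
the best possible. The Lieb-Robinson velocity $v_{LR}$ is independent of the
Fermi level and has no finite value in the continuum. All of these general
bounds are one-sided. They do not say whether the density matrix of a given
system decays much faster than they guarantee.

This paper finds the exact coefficient for independent electrons. We define a
Fermi velocity $v$ for an arbitrary Hamiltonian and show that the rate
$\pi k_BT/\hbar v$ is approached with a prefactor that stays bounded as
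$T\to0$ (Equation~\ref{bound}). The main result is the converse
(Equation~\ref{sumrule}), a universal inequality which limits how far and how
often the decay can be faster. To our knowledge no converse has been available
for general Hamiltonians. Together the two give the decay law of
Equation~\ref{law}.

We put $\hbar=k_B=1$, take unit electron mass, and measure energies from the
chemical potential $\mu$, which is held fixed. The density
matrix~\cite{mermin} $F(\br,\br')$ is then the kernel of
\begin{equation}
F=f(H),\qquad f(E)=\frac{1}{1+e^{E/T}} .
\end{equation}
Two classes of Hamiltonians in $d$ dimensions will be treated together. The
first is $H=\frac12(-i\nabla+{\bf A})^2+V$, with ${\bf A}$ real and locally
square integrable and $V$ real and in the Kato class~\cite{simon}. This class
contains all bounded potentials and, for $d=3$, allows Coulomb singularities.
Bounds on kernels are meant almost everywhere. The second class consists of
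tight binding models with bounded matrix elements of finite range and a
bounded number of orbitals per unit cube. There $F(\br,\br')$ denotes the
matrix elements of $F$.

Fix a unit vector $\bn$ and write $x=\bn\cdot\br$. The decay rate
$\gamma_\bn(T)$ across the planes normal to $\bn$ is the supremum of all
$\kappa$ for which
\begin{equation}\label{rate}
|F(\br,\br')|\le C\,e^{-\kappa|x-x'|}
\end{equation}
holds with some $C$ for all $\br$ and $\br'$. The overall rate $\gamma(T)$ is
defined in the same way with $|\br-\br'|$ in the exponent. Approximating the
unit sphere by finite sets of directions shows that
$\gamma=\inf_\bn\gamma_\bn$.

Let $\Pi=i[H,x]$ be the velocity along $\bn$, and let $P_\delta$ be the
spectral projector of $H$ for the interval $[-\delta,\delta]$. The Fermi
velocities are defined by
\begin{equation}\label{vel}
v_\bn=\lim_{\delta\to0}\|P_\delta\,\Pi\,P_\delta\|,\qquad
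v=\max_\bn v_\bn .
\end{equation}
The limit exists by monotonicity. It is a seminorm in $\bn$ and hence
continuous. A related quantity, with the projector on one side only, bounds
the speed of wave packets in Ref.~\onlinecite{arbunich}. The second projector
removes interband matrix elements, and we will see that in a crystal $v_\bn$
is the largest band slope along $\bn$ on the Fermi surface.

Three standard properties of $H$ will be needed. First, as in the method of
Combes and Thomas~\cite{ct}, the operator $e^{-izx}He^{izx}$ is continued from
real to complex $z$,
\begin{equation}\label{Hz}
H(z)=H+z\,\Pi+z^2B(z).
\end{equation}
In the continuum $B=1/2$, and for tight binding $B(z)$ is an entire function
whose values are bounded operators. Second, there is a constant $c_0$,
independent of $\bn$, such that
\begin{equation}\label{form}
\|\Pi\psi\|\le c_0\|(1+|H|)^{1/2}\psi\|,\qquad
\|B(z)\|\le c_0\quad(|z|\le1).
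\end{equation}
Thus $H(z)$ is an entire family of closed operators on the domain of $H$, with
$H(z)^*=H(\bar z)$~\cite{kato}. A real shift of $z$ is a unitary
transformation, so the spectrum of $H(z)$ depends only on $\im z$. Third, in
the continuum the diamagnetic inequality and the Gaussian estimate for Kato
class potentials~\cite{simon} give
\begin{equation}\label{heat}
|e^{-\tau H}(\br,\br')|\le
C\,\tau^{-d/2}\,e^{C\tau}\,e^{-|\br-\br'|^2/4\tau}.
\end{equation}

It is convenient to express decay through analyticity. Let $\chi_l$ project on
the slab $l\le x<l+1$. For a bounded operator $K$ put
\begin{equation}\label{slab}
K_j=\sum_l\chi_{l+j}K\chi_l,\qquad
\Gamma[K]=\liminf_{|j|\to\infty}\frac{-\ln\|K_j\|}{|j|},
\end{equation}
and note that $\|K_j\|=\sup_l\|\chi_{l+j}K\chi_l\|\le\|K\|$. Then
$|\im z|<\Gamma[K]$ is the largest symmetric strip to which
$K(z)=e^{-izx}Ke^{izx}$ continues analytically as a bounded operator. Indeed,
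each $K_j(z)$ is entire with norm at most $e^{|\im z|(|j|+1)}\|K_j\|$, so
$\sum_jK_j(z)$ converges in that strip. Conversely, a continuation to
$z=\pm i\kappa$ gives $\|K_j\|\le e^{-\kappa(|j|-1)}\max_\pm\|K(\pm i\kappa)\|$.
It follows that $\Gamma[KK']\ge\min(\Gamma[K],\Gamma[K'])$.

For nonreal $E$ let $R(E;z)=(H(z)-E)^{-1}$ and $R(E)=R(E;0)$. The decay rate
$u(E)=\Gamma[R(E)]$ of this Green function satisfies
\begin{equation}\label{u}
u(E)=u(\bar E)=\inf\{|\im z|:\;E\in\spec H(z)\}.
\end{equation}
For if $E$ stays outside the spectrum throughout a strip, $R(E;z)$ is the
required continuation. If on the other hand a continuation $K(z)$ exists, the
identities $K(z)(H(z)-E)\psi=\psi$ and
$\langle(H(\bar z)-\bar E)\psi,K(z)\phi\rangle=\langle\psi,\phi\rangle$, with
$\psi$ in the domain of $H$, extend from real $z$ to the strip. They say that
$K(z)$ is the inverse of $H(z)-E$.

We begin with a lower bound on $u$. For $\eta>0$ define
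\begin{equation}
D=\left(\frac{\eta^2}{H^2+\eta^2}\right)^{1/4},\qquad w(\eta)=\|D\,\Pi\,D\|.
\end{equation}
The function $D$ increases with $\eta$ and $D/\sqrt\eta$ decreases. Hence
$w(\eta)$ is nondecreasing and $w(\eta)/\eta$ is nonincreasing.
Equation~\ref{form} gives $w(\eta)\le c_0\sqrt{1+\eta}$ and
$\|\Pi D(1-P_\delta)\|\le c_0\sqrt{\eta(1+1/\delta)}$. Splitting off the range
of $P_\delta$, one obtains
\begin{equation}\label{wv}
\frac{\|P_\delta\Pi P_\delta\|}{\sqrt{1+\delta^2/\eta^2}}\le w(\eta)\le
\|P_\delta\Pi P_\delta\|+2c_0\sqrt{\eta(1+1/\delta)} .
\end{equation}
Therefore $w(\eta)$ decreases to $v_\bn$ as $\eta\to0$, uniformly in $\bn$ by
Dini's theorem.

Now $R(\pm i\eta)=DUD/\eta$ with a unitary function $U$ of $H$. In the Neumann
series for $R(\pm i\eta;i\kappa)$ every factor $H(i\kappa)-H$ thus stands
between two factors $D$. The term of order $p$ has norm at most $q^p/\eta$,
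where
\begin{equation}\label{q}
q(\eta,\kappa)=\frac{|\kappa|\,w(\eta)+\kappa^2\|B(i\kappa)\|}{\eta}.
\end{equation}
If $q<1$, the points $\pm i\eta$ lie outside the spectrum of $H(i\kappa)$ and
\begin{equation}\label{neumann}
\|R(\pm i\eta;i\kappa)-R(\pm i\eta)\|\le\frac{1}{\eta}\,\frac{q}{1-q}.
\end{equation}
Since $q$ decreases with $\eta$, this proves
\begin{equation}\label{ulow}
\liminf_{\eta\to0}\;\frac1\eta\,\inf_{\eta'\ge\eta}u(i\eta')\ge\frac1{v_\bn}.
\end{equation}

To pass to the density matrix, introduce the Matsubara frequencies
$\omega_m=(2m+1)\pi T$ and the operator $M=e^{sH}f(H)$ with $0<s<1/T$. Its
norm is at most one. The Fourier series in $s$ reads
$e^{sE}f(E)=-T\sum_me^{i\omega_ms}/(E-i\omega_m)$. For real $E$ the left side
is monotone in $s$ with values in $[0,1]$, so the symmetric partial sums
converge and are bounded uniformly in $E$. The series therefore converges
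strongly when $E$ is replaced by $H$, and for real $z$
\begin{equation}\label{series}
M(z)=M-T\sum_{m=-\infty}^{\infty}e^{i\omega_ms}
\left[R(i\omega_m;z)-R(i\omega_m)\right].
\end{equation}
By Equation~\ref{neumann} the terms are $O(|m|^{-3/2})$ for large $|m|$,
uniformly for bounded $\im z$. Equation~\ref{series} thus continues $M(z)$ to
the strip $|\im z|<\inf_mu(i\omega_m)$. We have $F=SMS$ with $S=e^{-sH/2}$.
By Equation~\ref{heat}, $S(i\kappa)$ is bounded from $L^1$ to $L^2$ and from
$L^2$ to $L^\infty$. For tight binding this is automatic. Within the strip one
therefore has
\begin{equation}\label{kernel}
e^{\kappa(x-x')}|F(\br,\br')|\le C_{s,\kappa}\,\|M(i\kappa)\| ,
\end{equation}
where $C_{s,\kappa}$ is independent of $T$ and $\bn$ and is bounded for
bounded $\kappa$. Hence $\gamma_\bn\ge\inf_mu(i\omega_m)$. Also $\gamma>0$,
because $q(\pi T,\kappa)<1$ in all directions once $|\kappa|$ is small.

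The opposite inequality holds as well, so the terms of the series cannot
cancel. Take a geometric mean of Equation~\ref{rate} and of a bound with
positive isotropic rate, giving the latter a small weight. Schur's test
applied to the result shows that $\Gamma[F]\ge\gamma_\bn$. Since
$e^{i\omega_m/T}=-1$, the Green function can be recovered from $F$ by the
usual Matsubara transform
\begin{equation}
R(i\omega_m)=(1-F)\int_0^{1/T}e^{-\tau(H-i\omega_m)}\,d\tau .
\end{equation}
The integral has $\Gamma=\infty$, by Equation~\ref{heat} in the continuum and
by the exponential series for tight binding. So $u(i\omega_m)\ge\Gamma[F]$,
and at every temperature
\begin{equation}\label{exact}
\gamma_\bn(T)=\inf_{m\ge0}u(i\omega_m).
\end{equation}

The same estimates control the prefactor. Let $\epsilon>0$, $s=1$ and
$|\kappa|=\pi T/(v_\bn+\epsilon)$. For small $T$, uniformly in $\bn$ and $m$,
we have $q(|\omega_m|,\kappa)\le(v+\epsilon/2)/(v+\epsilon)<1$. The sum in
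Equation~\ref{series} then contributes at most a constant times
$T|\kappa|\sum_m(1+|\omega_m|)^{1/2}\omega_m^{-2}$, which stays bounded as
$T\to0$. By Equation~\ref{kernel} there are constants $C_\epsilon$ and
$T_\epsilon>0$ such that
\begin{equation}\label{bound}
|F(\br,\br')|\le C_\epsilon\,
\exp\left(-\frac{\pi T\,|\bn\cdot(\br-\br')|}{v_\bn+\epsilon}\right)
\end{equation}
for all $T<T_\epsilon$ and all $\bn$, $\br$ and $\br'$. The choice of $\bn$
parallel to $\br-\br'$ gives the isotropic rate $\pi T/(v+\epsilon)$.

We now turn to the converse and assume $v_\bn>0$. Without periodicity there is
no band that could be continued to complex wave vectors. We will instead show
that fast states force $u$ to be small at some complex energies close to the
Fermi level. Potential theory will then carry this information to the
Matsubara frequencies.

After reversing $\bn$ if necessary, there are a sequence $\delta\to0$ and unit
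vectors $\psi_\delta=P_\delta\psi_\delta$ with
$\langle\psi_\delta,\Pi\psi_\delta\rangle\to v_\bn$. For $b>0$ consider the
Cayley transform
\begin{equation}
W(z)=1+2ib\,R(ib;z),\qquad|\im z|<u(ib).
\end{equation}
The operator $W=W(0)=(H+ib)/(H-ib)$ is unitary. With $R=R(ib)$, the derivative
of $W(i\kappa)$ at $\kappa=0$ is $2bR\Pi R$, and $W^{-1}R=R^*$. For a unit
vector $\psi$ and a positive integer $N$ this gives
\begin{equation}\label{deriv}
\frac{d}{d\kappa}\ln\|W(i\kappa)^N\psi\|\,\Big|_{\kappa=0}
=2b\sum_{p=0}^{N-1}\langle RW^p\psi,\,\Pi\,RW^p\psi\rangle .
\end{equation}
The vector $RW^p\psi_\delta$ lies in the range of $P_\delta$ and, for fixed
$N$ and $b$, equals $(-1)^p(i/b)\psi_\delta+O(\delta)$. For
$\psi=\psi_\delta$ the right side of Equation~\ref{deriv} therefore tends to
$2Nv_\bn/b$.

The norm of $W(z)^N$ depends only on $\im z$. By Hadamard's three lines
theorem, $\ln\|W(i\kappa)^N\|$ is a convex function of $\kappa$. It vanishes
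at $\kappa=0$, and by Equation~\ref{deriv} its right derivative there is at
least $2Nv_\bn/b$. Consequently
\begin{equation}\label{radius}
\|W(i\kappa)^N\|^{1/N}\ge e^{2\kappa v_\bn/b},\qquad0<\kappa<u(ib).
\end{equation}
As this holds for every $N$, it is also a lower bound on the spectral radius
of $W(i\kappa)$. By the spectral mapping theorem for resolvents, there is a
point $E\in\spec H(i\kappa)$ with
$|E+ib|^2\ge(1+4\kappa v_\bn/b)\,|E-ib|^2$.

We choose $\kappa=b^2$, which Equation~\ref{ulow} allows for small $b$, and
call this point $E_b$. Using $|E+ib|^2-|E-ib|^2=4b\im E$, one obtains the
first of the inequalities
\begin{equation}\label{squeeze}
v_\bn|E_b-ib|^2\le\im E_b\le2c_0\,b^2\sqrt{1+2|E_b|}.
\end{equation}
It implies $\im E_b>0$. To get the second, note that
$\|(H(i\kappa)-H)R(E_b)\|\ge1$, since otherwise $H(i\kappa)-E_b$ would be
invertible. Then use Equation~\ref{form} and the bound
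$(1+|\lambda|)/|\lambda-E|^2\le(1+2|E|)/(\im E)^2$ for real $\lambda$.
Equation~\ref{squeeze} shows in turn that $E_b$ is bounded, that $E_b=O(b)$,
that $\im E_b=O(b^2)$, and that $\im E_b\ge v_\bn b^2(1-O(b))$. On the other
hand $u(E_b)\le b^2$ by Equation~\ref{u}. We have thus found points in the
upper half plane with
\begin{equation}\label{julia}
E_b\to0,\qquad\limsup_{b\to0}\frac{u(E_b)}{\im E_b}\le\frac1{v_\bn}.
\end{equation}

Next we show that $u$ is superharmonic in the upper half plane. The
operators $R(E)_j$ of Equation~\ref{slab} are analytic in $E$, so the
functions $\ln\|R(E)_j\|$ are subharmonic. They are bounded above by
$-\ln\im E$. By Fatou's lemma the mean value inequality passes to
$-u=\limsup|j|^{-1}\ln\|R(E)_j\|$. Moreover $u$ is lower semicontinuous. For
if $\kappa<u(E)$, then $R(E;i\kappa')$ is uniformly bounded on
$|\kappa'|\le\kappa$, and so all nearby energies are outside the corresponding
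spectra too. Finally, $u$ is not identically infinite because $u(E_b)$ is
finite.

Potential theory has long been applied to Lyapunov exponents of one
dimensional ergodic systems~\cite{craig,deift}. The step that follows is also
a quantitative variant of classical arguments on boundary limits of
superharmonic functions~\cite{ahlfors,armitage}. We need only the
representation theorems of Riesz and Herglotz~\cite{armitage}. They state that
a nonnegative superharmonic function in the upper half plane has the form
\begin{equation}\label{riesz}
u(E)=\alpha\im E+\int\frac{\im E}{|E-\lambda|^2}\,d\sigma(\lambda)
+\int G(E,\zeta)\,d\nu(\zeta),\qquad
G(E,\zeta)=\ln\left|\frac{E-\bar\zeta}{E-\zeta}\right| ,
\end{equation}
with $\alpha\ge0$ and positive measures $\sigma$ on the real axis and $\nu$ on
the half plane. As $E\to0$, the ratio $G(E,\zeta)/\im E$ tends to
$2\im\zeta/|\zeta|^2$. Dividing Equation~\ref{riesz} by $\im E$ and applying
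Fatou's lemma along a sequence of points $E_b$ gives
\begin{equation}\label{mass}
\alpha+\int\frac{d\sigma(\lambda)}{\lambda^2}+\int d\rho(\zeta)\le\frac1{v_\bn},
\qquad d\rho=\frac{2\im\zeta}{|\zeta|^2}\,d\nu .
\end{equation}
On the imaginary axis the convexity of $\operatorname{artanh}$ on $[0,1)$
yields
\begin{equation}
G(i\eta,\zeta)=\operatorname{artanh}\frac{2\eta\im\zeta}{\eta^2+|\zeta|^2}
\le\frac{\im\zeta}{|\zeta|}\operatorname{artanh}\frac{2\eta|\zeta|}{\eta^2+|\zeta|^2}
=\eta\,\frac{2\im\zeta}{|\zeta|^2}\;g\!\left(\frac{\eta}{|\zeta|}\right),
\end{equation}
where $g(t)=(2t)^{-1}\ln|(1+t)/(1-t)|$. Writing $[y]_+=\max(y,0)$, one
obtains from Equations~\ref{riesz} and~\ref{mass}
\begin{equation}\label{excess}
\frac{u(i\eta)}{\eta}-\frac1{v_\bn}\le
\int\left[g\!\left(\frac{\eta}{|\zeta|}\right)-1\right]_+d\rho(\zeta).
\end{equation}
The function $g$ exceeds one exactly for $0<t<t_0$, where
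$t_0=\coth t_0\approx1.20$. A continuous primitive of $(g(t)-1)/t$ is
$-g(t)-\frac12\ln|1-t^2|$. Hence
$\int_0^\infty[g-1]_+\,dt/t=-\frac12\ln(t_0^2-1)=\ln\sinh t_0$. We integrate
Equation~\ref{excess} with the scale invariant measure $d\eta/\eta$, and use
$\int d\rho\le1/v_\bn$ and $\gamma_\bn(T)\le u(i\pi T)$. The result is
\begin{equation}\label{sumrule}
\int_0^\infty\left[\frac{v_\bn\,\gamma_\bn(T)}{\pi T}-1\right]_+\frac{dT}{T}
\;\le\;\ln\sinh t_0\;<\;\frac12 .
\end{equation}
The integral runs over all temperatures, and the constant is the same for
every Hamiltonian. Choosing $\bn$ with $v_\bn=v$ and using
$\gamma\le\gamma_\bn$ shows that the inequality also holds for $v$ and
$\gamma$.

The two bounds can now be combined. Put $Y(T)=v_\bn\gamma_\bn(T)/\pi T$.
Equation~\ref{bound} gives $\liminf_{T\to0}Y\ge1$. Choose temperatures $T_p$
decreasing to zero such that the part of the integral in
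Equation~\ref{sumrule} below $T_p$ is less than $4^{-p}$. The points of
$(T_{p+1},T_p]$ at which $Y>1+2^{-p}$ then have logarithmic measure at most
$2^{-p}$. Calling the union of these sets ${\cal E}$, we arrive at
\begin{equation}\label{law}
\lim_{T\to0,\;T\notin{\cal E}}\frac{\gamma_\bn(T)}{T}=\frac{\pi}{v_\bn},
\qquad\int_{\cal E}\frac{dT}{T}<\infty .
\end{equation}
The same argument gives the same law for $\gamma$ and $v$.

There are thus just two possibilities. If $v=0$, Equation~\ref{bound} shows
that $\gamma/T\to\infty$. If $v>0$, the rate is linear in $T$ in the sense of
Equation~\ref{law}, and a $\sqrt T$ law is impossible. The coefficient is
fixed by the fastest states at the Fermi level, however small their weight,
and no smaller velocity can stand in Equation~\ref{bound}. The gain over a
velocity that ignores the filling can be arbitrarily large. A uniform chain
with unit hopping has $v=\sqrt{4-\mu^2}$, with $\mu$ counted from the band
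center, whereas $v_{LR}\ge2$.

For crystals the set ${\cal E}$ is not needed. Let the coefficients of $H$ be
periodic, and let $h(\bk)$ and $\Pi(\bk)$ be the Bloch components of $H$ and
$\Pi$. The operators $h(\bk)$ have discrete spectrum. Suppose that $h(\bk_0)$
has the eigenvalue zero, with eigenprojector $Q$. By Rellich's
theorem~\cite{kato}, the nearby eigenvalues of $h(\bk_0+z\bn)$ form analytic
branches $\varepsilon(z)$ which are real for real $z$. This remains true at a
degeneracy. The slopes $\varepsilon'(0)$ are the eigenvalues of
$Q\Pi(\bk_0)Q$. If a slope is nonzero, the branch has a local inverse with
real Taylor coefficients, so that $\varepsilon(z)=i\pi T$ has a solution with
$|\im z|=\pi T/|\varepsilon'(0)|+O(T^3)$. Wave packets formed from the
eigenvector and concentrated at $\bk_0$ show that $i\pi T\in\spec H(z)$.
(Complex wave vectors are used similarly for time dependent bounds in
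Ref.~\onlinecite{cedzich}.) Hence
\begin{equation}\label{crystal}
\gamma_\bn(T)\le u(i\pi T)\le\frac{\pi T}{|\varepsilon'(0)|}+O(T^3),
\end{equation}
and comparison with Equation~\ref{ulow} shows that no slope exceeds $v_\bn$ in
magnitude.

If $v_\bn>0$, some slope attains this value. By Equation~\ref{vel} and the
compactness of the Brillouin zone, there are wave vectors $\bk_p\to\bk_0$ and
unit vectors $\phi_p$ with $h(\bk_p)\phi_p\to0$ and
$|\langle\phi_p,\Pi(\bk_p)\phi_p\rangle|\to v_\bn$. The Bloch forms of
Equations~\ref{Hz} and~\ref{form} give $h(\bk_0)\phi_p\to0$. Since the
spectrum is discrete, $(1-Q)\phi_p\to0$, and then also
$\Pi(\bk_0)(1-Q)\phi_p\to0$. Therefore $\|Q\Pi(\bk_0)Q\|\ge v_\bn$, and
\begin{equation}\label{bloch}
\lim_{T\to0}\frac{\pi T}{\gamma_\bn(T)}=v_\bn
=\max_{\rm Fermi\ surface}|\bn\cdot\nabla\varepsilon(\bk)| .
\end{equation}
At a band crossing the derivative means the slope of a branch along $\bn$. No
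regularity of the Fermi surface has been used. It may have several sheets, be
open, or contain van Hove points and conical points.

Equation~\ref{bloch} also holds if the chemical potential moves by any amount
$\Delta\mu(T)\to0$, as it does in a metal with a fixed number of electrons.
One then solves $\varepsilon(z)=\Delta\mu+i\pi T$, which changes $\im z$ only
by a factor $1+o(1)$. In the upper bound of Equation~\ref{wv} one uses that
the shifted energy window lies in $[-2\delta,2\delta]$ for small $T$.

Exceptional temperatures are also absent for every chain with one orbital per
site and nonzero nearest neighbor hopping, periodic or not. There the matrix
element $R(E)_{l+j,l}$ has no zeros for $\im E>0$. It is proportional to a
product of two solutions that decay at the two ends, and a zero of either
would give a self-adjoint half chain a nonreal eigenvalue. The function
$-|j|^{-1}\ln|\epsilon R(E)_{l+j,l}|$ is thus positive and harmonic for
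$\im E>\epsilon$. Harnack's inequality survives the infimum over $l$, the
lower limit in $j$ and the limit $\epsilon\to0$, with the result
\begin{equation}
u(i\eta)\le u(E)\,\frac{(|E-i\eta|+|E+i\eta|)^2}{4\eta\im E}.
\end{equation}
Inserting the points $E_b$ of Equation~\ref{julia} gives $\gamma(T)\le\pi T/v$
at every temperature.

In general, however, ${\cal E}$ cannot be dispensed with. Take a chain with
sites $x=l$, zero site energies and unit hopping, and put $\eta_j=2^{-j}$ for
$j\ge1$. Whenever $l$ is an odd multiple of $4^j$, add two orbitals at $x=l$
with energies $\pm\eta_j$. Couple each to site $l$ with amplitude
$\sqrt{\eta_j}$ and to site $l+1$ with amplitude $\pm\sqrt{\eta_j}$.
Eliminating the two orbitals at energy $E$ adds $2\eta_jE/(E^2-\eta_j^2)$ to
both site energies and changes the hopping on that bond to
\begin{equation}
1+\frac{\eta_j}{E-\eta_j}-\frac{\eta_j}{E+\eta_j}
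=\frac{E^2+\eta_j^2}{E^2-\eta_j^2}.
\end{equation}

At $E=0$ this only reverses the sign of the bond. So $H\psi=0$ has the
solution $\psi_l=\pm i^l$, with a change of sign at each such bond. It carries
the same current, of magnitude 2, from every $l$ to $l+1$, and has weight
$2/\eta_j$ on each added orbital. Restrict $\psi$ to $1\le x\le L$ with $L$
odd. Then $\|H\psi\|=2$, $|\langle\psi,\Pi\psi\rangle|=2(L-1)$ and
$L\le\|\psi\|^2\le L+\sum_j(L/4^j)(4/\eta_j)=5L$. Since
$\|(1-P_\delta)\psi\|\le2/\delta$, the limit $L\to\infty$ gives $v\ge2/5$.

At $E=i\eta_j$, on the other hand, the chain is cut into pieces of length
$2\cdot4^j$. The Green function then has finite range and
$u(i\eta_j)=\infty$. At the temperatures $T=\eta_j/\pi$ the lowest Matsubara
frequency therefore drops out of Equation~\ref{exact}. By
Equation~\ref{ulow}, $\gamma\ge(3-o(1))\,\pi T/v$ along this sequence, and the
unrestricted limit in Equation~\ref{law} does not exist.

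As a check we recover the free electron result. In the continuum let $E_0$ be
the bottom of the spectrum. For a normalized state with
$\langle\Pi\rangle=k$, the inequality $H(-k)\ge E_0$ gives
$\langle H\rangle\ge E_0+k^2/2$. So $\langle H(i\kappa)\rangle$ equals
$E_0+(k+i\kappa)^2/2$ plus a nonnegative number, and it lies in the parabolic
region $|\im\sqrt{2(E-E_0)}|\le|\kappa|$. The complement of this region is
connected and contains resolvent points, so the spectrum of $H(i\kappa)$ lies
in the region too. Equation~\ref{exact} then gives, with $\mu$ restored,
\begin{equation}
\gamma(T)\ge\im\sqrt{2(\mu-E_0+i\pi T)} .
\end{equation}
A bound of this kind can also be had from the finite propagation speed of the
wave equation~\cite{cgt}. For jellium the boundary of the region belongs to
the spectrum and equality holds. At low temperature this is the value
$\pi T/k_F$ of Ref.~\onlinecite{arias}, in agreement with
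Equation~\ref{bloch}. The constant $1+\sqrt2$ of Ref.~\onlinecite{goedecker}
arises because the replacement function used there has its first pole at
$E=i(1+\sqrt2)T$ and not at $E=i\pi T$.

The results concern independent electrons in a fixed potential. They give the
exponential rate but not the oscillating algebraic factor that multiplies it.
The rate is also a uniform one, as is needed when one truncation radius has to
serve a whole system. Along a particular ray in a crystal, or between typical
points of a random alloy, the decay may be faster.

\begin{thebibliography}{99}
\bibitem{kohn} W. Kohn, Phys. Rev. Lett. {\bf 76}, 3168 (1996).
\bibitem{review} S. Goedecker, Rev. Mod. Phys. {\bf 71}, 1085 (1999).
\bibitem{baer} R. Baer and M. Head-Gordon, Phys. Rev. Lett. {\bf 79}, 3962
(1997).
\bibitem{goedecker} S. Goedecker, Phys. Rev. B {\bf 58}, 3501 (1998).
\bibitem{arias} S. Ismail-Beigi and T. A. Arias, Phys. Rev. Lett. {\bf 82},
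2127 (1999).
\bibitem{bruno} P. Bruno and C. Chappert, Phys. Rev. B {\bf 46}, 261 (1992).
\bibitem{benzi} M. Benzi, P. Boito, and N. Razouk, SIAM Rev. {\bf 55}, 3
(2013).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).
\bibitem{chen} H. Chen and C. Ortner, Multiscale Model. Simul. {\bf 14}, 232
(2016).
\bibitem{hastings} M. B. Hastings, Phys. Rev. Lett. {\bf 93}, 126402 (2004).
\bibitem{mermin} N. D. Mermin, Phys. Rev. {\bf 137}, A1441 (1965).
\bibitem{simon} B. Simon, Bull. Amer. Math. Soc. {\bf 7}, 447 (1982).
\bibitem{arbunich} J. Arbunich, F. Pusateri, I. M. Sigal, and A. Soffer,
{\it Maximal speed of quantum propagation}, Lett. Math. Phys. {\bf 111}
(2021), arXiv:2011.04570.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators},
2nd ed. (Springer, Berlin, 1976), Chaps. II and VII.
\bibitem{craig} W. Craig and B. Simon, Duke Math. J. {\bf 50}, 551 (1983).
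\bibitem{deift} P. Deift and B. Simon, Commun. Math. Phys. {\bf 90}, 389
(1983).
\bibitem{ahlfors} L. Ahlfors and M. Heins, Ann. of Math. {\bf 50}, 341 (1949).
\bibitem{armitage} D. H. Armitage and S. J. Gardiner, {\it Classical Potential
Theory} (Springer, London, 2001), Chaps. 1, 4 and 9.
\bibitem{cedzich} C. Cedzich, A. Joye, A. H. Werner, and R. F. Werner,
{\it Exponential tail estimates for quantum lattice dynamics},
arXiv:2408.02108.
\bibitem{cgt} J. Cheeger, M. Gromov, and M. Taylor, J. Differential Geom.
{\bf 17}, 15 (1982).
\end{thebibliography}

\end{document}
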